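\documentclass[11pt]{article}

\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{{\sc Lemma}}

\newcommand{\hh}{\mathbf{h}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\Dh}{\Diamond_\hh}
\newcommand{\Dv}{\Diamond_\vv}
\newcommand{\Bv}{\Box_\vv}
\newcommand{\Rh}{R_\hh}
\newcommand{\Rv}{R_\vv}
\newcommand{\Diff}{\mathbf{Diff}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\Sfive}{\mathbf{S5}}
\newcommand{\comm}{[\Diff,\Diff]}
\newcommand{\dxd}{\Diff\times\Diff}
\newcommand{\dsqxd}{\Diff\times^{\mathit{sq}}\Diff}
\newcommand{\Log}{\mathsf{Log}\,}
\newcommand{\F}{\mathfrak F}
\newcommand{\G}{\mathfrak G}
\newcommand{\M}{\mathfrak M}
\newcommand{\Cc}{\mathcal C}
\newcommand{\tree}{\mathsf{tree}}
\newcommand{\ax}{\mathsf{ax}_{\Cc}}
\newcommand{\few}{\mathsf{few}}
\newcommand{\rvar}{\mathsf{r}}
\newcommand{\cvar}{\mathsf{c}}

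\begin{document}

\title{A short proof of the axiomatisation theorems for\\
products of difference logics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hampson, Kikot, Kurucz and Marcelino proved that the modal product logic $\dxd$
has no finite axiomatisation, that its square version has none over $\dxd$, and
that both logics have infinite Sahlqvist axiomatisations. We give a short,
self-contained proof of these results, together with the characterisation of the
countable rooted frames for the two logics. One explicit scheme of ordinary
Sahlqvist formulas serves for both. The axioms yield a partial p-morphism from a
product onto a given frame, and we complete it to a total one. This replaces the
classification of bi-clusters, the analysis of systems of integer constraints, and
the generalised Sahlqvist formulas of the original proof.
\end{abstract}


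\section{Introduction}

Products of modal logics are defined semantically, and finding axioms for them is
often difficult \cite{gkwz03}. When both components are suitably Horn-definable,
it is enough to add commutativity and confluence to the axioms of the components
\cite{gs98}. The logic $\Diff$ of the inequality relation falls outside the scope
of this theorem. General methods do provide explicit axioms for the logic of any
elementary class of frames \cite{Hodkinson06}. However, these axioms need not be
canonical, and some such logics have no axiomatisation by canonical formulas
\cite{hv05,Kikot15}.

Hampson, Kikot, Kurucz and Marcelino \cite{hkkm} showed that $\dxd$ and its square
version $\dsqxd$ are not finitely axiomatisable, and yet can be axiomatised by
Sahlqvist formulas. Their proof determines all the reasons why a frame can fail to
be a p-morphic image of a product. They divide the frame into bi-clusters, sort the
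finite bi-clusters into fifteen types, and attach numerical constraints to each
type. They then study when the resulting system has a solution, and design a
formula for each kind of obstruction. In the square case the formulas are
generalised Sahlqvist formulas \cite{gv06}, which are converted to Sahlqvist
formulas by a theorem of Goranko and Vakarelov \cite{gv01}.

We prove the same theorems without determining the obstructions. Our axioms say
that any finite tree of points looks, as far as positive formulas can tell, like a
tree of points in some small product. By compactness, they allow us to lay out the
whole unravelling of a frame inside a product. This gives a partially filled
matrix whose rows and columns already contain everything that a p-morphism
requires, so the sizes of its parts never have to be computed. It remains to fill
the holes and, in the square case, to add rows and columns. Apart from basic modal
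logic, we only use the theorems of Sahlqvist, \L o\'s and L\"owenheim--Skolem.

Several ingredients are taken from \cite{hkkm}, and are proved again here: the
reduction to countable frames in \S\ref{method}, the elementary facts on
bi-clusters in \S\ref{grids}, and the finite frames of \S\ref{nonfin}. The bounded
rows and columns of \S\ref{square} are a semantic variant of a notion in
\cite{hkkm}, where positive formulas are also used to recognise the points outside
them. The formulas $\chi^n$ of \S\ref{axioms} are negation-free versions of Fine's
normal forms \cite{Fine75}, and correspond to the directed simulations of
Kurtonina and de Rijke \cite{kr97}. Axioms that list finitely many configurations,
to be combined by compactness, also occur in \cite{Hodkinson06,Kikot15}. Our
contribution is the axiom scheme and the completeness argument of
\S\S\ref{rect}--\ref{square}.


\section{Results and proof methods}

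The four theorems below are due to \cite{hkkm}. We write $U\otimes V$ for the
product frame $(U,\ne)\times(V,\ne)$, where $U,V\ne\emptyset$. We call it a
\emph{rectangle}, and a \emph{square} if $|U|=|V|$. The other definitions are
given in \S\ref{prelim}.

\subsection{Non-finite axiomatisability}

\begin{theorem}\label{t:nonfin}
If $L$ is Kripke complete and $\K\subseteq L\subseteq\Sfive$, then no set of
formulas in finitely many variables axiomatises $L\times\Diff$. In particular,
$\dxd$ has no finite axiomatisation.
\end{theorem}

\begin{theorem}\label{t:sqnonfin}
No set of formulas in finitely many variables axiomatises $\dsqxd$ over $\dxd$.
\end{theorem}

Both are proved in \S\ref{nonfin}, with one family of frames.

\subsection{Infinite canonical axiomatisations}\label{method}

\begin{theorem}\label{t:rect}
\begin{itemize}
\item[{\rm (i)}] $\dxd$ is axiomatised by an infinite recursive set of Sahlqvist
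formulas.
\item[{\rm (ii)}] The frames for $\dxd$ form an elementary class.
\item[{\rm (iii)}] A countable rooted frame validates $\dxd$ iff it is a p-morphic
image of a rectangle.
\end{itemize}
\end{theorem}

\begin{theorem}\label{t:square}
\begin{itemize}
\item[{\rm (i)}] $\dsqxd$ is axiomatised by an infinite recursive set of Sahlqvist
formulas. In particular, it is obtained by adding such a set to $\dxd$.
\item[{\rm (ii)}] The frames for $\dsqxd$ form an elementary class.
\item[{\rm (iii)}] A countable rooted frame validates $\dsqxd$ iff it is a
p-morphic image of a square.
\end{itemize}
\end{theorem}

Let $\Cc$ be the class of all rectangles or the class of all squares, so that its
logic $\Log\Cc$ is $\dxd$ or $\dsqxd$, respectively. In \S\ref{axioms} we write
down an infinite recursive set $\Sigma_\Cc$ of Sahlqvist formulas, for which we
prove:
\begin{itemize}
\item[(A)] Every frame in $\Cc$ validates $\Sigma_\Cc$.
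\item[(B)] Every countable rooted frame for $\Sigma_\Cc$ is a p-morphic image of a
frame in $\Cc$.
\end{itemize}
These imply Theorems~\ref{t:rect} and~\ref{t:square}. By (A), the logic $\Lambda$
axiomatised by $\Sigma_\Cc$ is contained in $\Log\Cc$. Suppose
$\phi\notin\Lambda$. By Sahlqvist's theorem, the frames for $\Sigma_\Cc$ form an
elementary class, and $\phi$ fails at some point of a model on one of them. Take a
countable elementary submodel containing this point, and then the submodel that
the point generates. We obtain a countable rooted frame for $\Sigma_\Cc$ refuting
$\phi$, and so $\phi\notin\Log\Cc$ by (B). Hence $\Lambda=\Log\Cc$, which gives
items (i) and (ii). Item (iii) follows from (A), (B) and the preservation of
validity under p-morphic images.


\section{Preliminaries and basic definitions}\label{prelim}

\subsection{Bimodal logics and Sahlqvist formulas}

We refer to \cite{bdv01} for normal modal logics, generated subframes,
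bisimulations and unravelling, and to \cite{ck90} for model theory. Finite sets
count as countable, and a class is \emph{elementary} if it is defined by a set of
first-order sentences.

A bimodal \emph{frame} is a structure $\F=(W,\Rh,\Rv)$ with two binary relations.
The index $i$ always ranges over $\{\hh,\vv\}$. We write $R_i^+$ for the reflexive
closure of $R_i$, and put $\Diamond_i^+\phi=\phi\lor\Diamond_i\phi$ and
$\Box_i^+\phi=\phi\land\Box_i\phi$. A formula is \emph{satisfied} in a model if it
is true at some point of it. The set of formulas valid in all frames of a class
$\Cc$ is $\Log\Cc$. A \emph{homomorphism} is a map between frames preserving both
relations. A homomorphism $f$ is a \emph{p-morphism} if it meets the \emph{back
condition}: whenever $f(z)R_iw$, there is $z'$ with $zR_iz'$ and $f(z')=w$.

By a \emph{positive} formula we mean one built from variables, $\top$ and $\bot$
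by $\land$, $\lor$, $\Diamond_i$ and $\Box_i$. Its truth at a point is preserved
when the values of the variables are enlarged. All our axioms have the form
$\phi\to\psi$, where $\phi$ is built from variables by $\land$ and $\Diamond_i$,
and $\psi$ is positive. These are Sahlqvist formulas. By \emph{Sahlqvist's
theorem} \cite{Sahlqvist75,bdv01}, the frames for any set of Sahlqvist formulas
form an elementary class, and the logic axiomatised by the set is canonical and
equal to the logic of that class.

\subsection{Product frames and logics}

$\Diff$ is the unimodal logic of the frames $(U,\ne)$. Segerberg
\cite{Segerberg80} showed that it is axiomatised by $p\to\Box\Diamond p$ and
$\Diamond\Diamond p\to p\lor\Diamond p$. So $(U,R)$ is a frame for $\Diff$ iff
$R^+$ is an equivalence relation.

The \emph{product} $(U,R)\times(V,S)$ is the frame on $U\times V$ in which
$(u,v)\Rh(u',v')$ iff $uRu'$ and $v=v'$, and $(u,v)\Rv(u',v')$ iff $u=u'$ and
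$vSv'$. For Kripke complete $L$ and $L'$, the logic $L\times L'$ is the logic of
all products of a frame for $L$ and a frame for $L'$. Doubling the reflexive
points of a rooted frame for $\Diff$ shows that it is a p-morphic image of some
$(U,\ne)$. Since products commute with point-generated subframes and p-morphic
images, $\dxd$ is the logic of all rectangles. By definition, $\dsqxd$ is the
logic of all squares.

The logic $\comm$ is axiomatised by the Sahlqvist formulas
\begin{equation}\label{comm}
p\to\Box_i\Diamond_ip,\qquad
\Diamond_i\Diamond_ip\to p\lor\Diamond_ip,\qquad
\Dh\Dv p\to\Dv\Dh p,\qquad
\Dv\Dh p\to\Dh\Dv p.
\end{equation}
They say that $\Rh^+$ and $\Rv^+$ are equivalence relations and that $\Rh$ and
$\Rv$ commute. Every rectangle validates them.


\section{Rooted frames for $\comm$}\label{grids}

Let $\F=(W,\Rh,\Rv)$ be a rooted frame for $\comm$. We call the $\Rv^+$-classes
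the \emph{columns} of $\F$ and the $\Rh^+$-classes its \emph{rows}. The letter $x$
always denotes a column of $\F$, and $y$ a row. As $\Rh^+$ and $\Rv^+$ commute,
their composition is an equivalence relation, and it is universal because $\F$ is
rooted. So all the sets $x\cap y$ are non-empty. They are the \emph{bi-clusters}
of $\F$. A point is \emph{bi-reflexive} if it is both $\Rh$- and $\Rv$-reflexive.

We view a partial map from $U\times V$ to $W$ as a partially filled matrix, with a
column for each $u\in U$ and a row for each $v\in V$. A family of elements of a
set $S\subseteq W$ is said to \emph{$i$-list} $S$ if every $R_i$-irreflexive point
of $S$ occurs in it exactly once, and every $R_i$-reflexive point of $S$ at least
twice.

\begin{lemma}\label{l:matrix}
Let $D\subseteq U\times V$ carry the relations induced from $U\otimes V$. A map
$f:D\to W$ is a p-morphism to $\F$ iff each non-empty row of the matrix $f$
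$\hh$-lists a row of $\F$, and each non-empty column $\vv$-lists a column of $\F$.
\end{lemma}

\begin{proof}
Consider a non-empty row of $f$. Preservation of $\Rh$ means that its entries lie
in one row $y$ of $\F$, and that no $\Rh$-irreflexive entry is repeated. Given
this, the back condition means that all points of $y$ occur, the $\Rh$-reflexive
ones at least twice. The argument for columns is symmetric.
\end{proof}

For non-empty sets $A$ and $B$, an \emph{$A\times B$ block} for a bi-cluster $C$
is a total map $A\times B\to C$ in which every row $\hh$-lists $C$ and every column
$\vv$-lists $C$.

\begin{lemma}\label{l:glue}
Let $(U_x)$ and $(V_y)$ be two families of pairwise disjoint non-empty sets,
indexed by the columns and by the rows of $\F$. If every $x\cap y$ has a
$U_x\times V_y$ block, then $\F$ is a p-morphic image of
$\bigl(\bigcup_xU_x\bigr)\otimes\bigl(\bigcup_yV_y\bigr)$.
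\end{lemma}

\begin{proof}
Take the union of the blocks. As $y$ is the disjoint union of the sets $x\cap y$,
each row $v\in V_y$ of this matrix $\hh$-lists $y$. Likewise, each column
$u\in U_x$ $\vv$-lists $x$. So the map is onto, and Lemma~\ref{l:matrix} applies.
\end{proof}

\begin{lemma}\label{l:blocks}
Let $C$ be a countable bi-cluster.
\begin{itemize}
\item[{\rm (i)}] If $C$ is infinite or contains a bi-reflexive point, then it has
an $\omega\times\omega$ block.
\item[{\rm (ii)}] If $C$ is finite, has a block, and contains an $\Rh$-reflexive
point and an $\Rv$-reflexive point, then it contains a bi-reflexive point.
\item[{\rm (iii)}] If all points of $C$ are $\Rh$-reflexive, then an $A\times B$
block for $C$ extends to an $A'\times B$ block for any $A'\supseteq A$. The
symmetric statement holds for $\Rv$ and $B'\supseteq B$.
\end{itemize}
\end{lemma}

\begin{proof}
(i): We fill an empty $\omega\times\omega$ matrix by carrying out the following
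countably many tasks, one at a time. Each task adds at most two entries.
\begin{itemize}
\item For each position: if it is still empty, put there a bi-reflexive point of
$C$ or a point of $C$ not used so far.
\item For each $c\in C$ and each row: if $c$ does not yet occur in the row as often
as required (once if it is $\Rh$-irreflexive, twice otherwise), put the missing
occurrences in columns that are still empty.
\item For each $c\in C$ and each column: the symmetric task.
\end{itemize}
No task repeats an $\Rh$-irreflexive point in a row or an $\Rv$-irreflexive point
in a column. So the result is a block.

(ii): Let $n=|C|$. A block for $C$ has at least $n+1$ columns and at least $n+1$
rows. In an $(n+1)\times(n+1)$ submatrix, a point that is not bi-reflexive occurs
at most $n+1$ times. So $n$ such points cannot fill the submatrix.

(iii): Repeat a column of the block (or a row, in the symmetric case).
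\end{proof}


\section{Non-finite axiomatisability}\label{nonfin}

For non-zero cardinals $\kappa$ and $\lambda$, let $\F_{\kappa,\lambda}$ be the
frame with two columns, of sizes $\kappa$ and $\lambda$, in which $\Rh$ is
universal and $\Rv$ is the inequality relation on each column. We write
$(U,\forall)$ for $U$ with the universal relation.

\begin{lemma}\label{l:nonfin}
Let $k,l\geq 1$ and $m\geq 0$ be integers.
\begin{itemize}
\item[{\rm (i)}] Let $|V|=\kappa$. Then $\F_{\kappa,\kappa}$ is a p-morphic image
of $(U,\forall)\times(V,\ne)$ if $|U|\geq 2\kappa$, and of $U\otimes V$ if
$|U|\geq 4\kappa$.
\item[{\rm (ii)}] If $2^m<k\leq l\leq\kappa$, then every formula in $m$ variables
that is valid in $\F_{\kappa,\kappa}$ is valid in $\F_{k,l}$.
\item[{\rm (iii)}] $\F_{k,k+1}$ does not validate $\K\times\Diff$, and $\F_{k,k}$
does not validate $\dsqxd$.
\end{itemize}
\end{lemma}

\begin{proof}
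(i): Make $V$ an abelian group, and take the columns of $\F_{\kappa,\kappa}$ to be
$\{0\}\times V$ and $\{1\}\times V$. Choose a surjection $e:U\to\{0,1\}\times V$,
taking each value at least twice in the second case. Send $(u,v)$ to $(j,a+v)$,
where $e(u)=(j,a)$. Each column of the product is mapped bijectively onto a
column. Each row is mapped onto the whole frame, and covers it at least twice in
the second case. So this is an onto p-morphism.

(ii): In any model on $\F_{k,l}$, each column has two points that agree on the $m$
variables. Add further points with the same truth values until the column has size
$\kappa$. This gives a model on $\F_{\kappa,\kappa}$. Whether a combination of
truth values occurs in a given column never, once, or more than once has not
changed. So relating the points that lie in corresponding columns and agree on the
$m$ variables gives a bisimulation, and any formula in these variables refuted in
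the old model is refuted in the new one.

(iii): For $j=0,\dots,k$ let $\hat q_j=q_j\land\bigwedge_{j'\ne j}\neg q_{j'}$,
and let
\[
\few=\Bv^+\bigvee_{j=1}^k(p_j\land\Bv\neg p_j).
\]
In a product whose second component is a frame for $\Diff$, the formula $\few$ can
only hold at a point whose $\Rv^+$-class has at most $k$ elements. Also,
$\Rh$-related points have $\Rv^+$-classes of equal size. So the first of the
formulas
\[
\few\land\Dh\bigwedge_{j=0}^k\Dv^+\hat q_j,
\qquad\qquad
\few\land\bigwedge_{j=0}^k\Dh\hat q_j
\]
is not satisfiable in such a product, and the second is not satisfiable in a
square. However, the first is satisfiable in $\F_{k,k+1}$: let the $p_j$ name the
points of the smaller column, and the $q_j$ those of the larger one. The second is
satisfiable in $\F_{k,k}$: let the $p_j$ name the points of one column, and the
$q_j$ any $k+1$ distinct points.
\end{proof}

\paragraph{Proof of Theorem~\ref{t:nonfin}.}
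As in \cite[\S5]{hkkm}, we can treat any logic $\Lambda\supseteq\K\times\Diff$
that has, for each finite $k$, a frame $(U,\forall)\times(V,\ne)$ with $|V|>k$ and
$|U|\geq 2|V|$. Taking $U=V=\omega$ shows that $L\times\Diff$ is such a logic.
Suppose $\Gamma\subseteq\Lambda$ uses $m$ variables. Put $k=2^m+1$, and take $U$
and $V$ as above. By Lemma~\ref{l:nonfin}, $\Gamma$ is valid in $\F_{|V|,|V|}$,
and hence in $\F_{k,k+1}$, which is not a frame for $\Lambda$. So $\Gamma$ does
not axiomatise $\Lambda$.\qed

\paragraph{Proof of Theorem~\ref{t:sqnonfin}.}
Suppose $\Gamma\subseteq\dsqxd$ uses $m$ variables, and put $k=2^m+1$. By
Lemma~\ref{l:nonfin}(i), $\F_{\aleph_0,\aleph_0}$ is a p-morphic image of a square,
and $\F_{k,k}$ of a rectangle. So $\F_{k,k}$ validates $\dxd$ and, by (ii), also
$\Gamma$. By (iii), it does not validate $\dsqxd$.\qed


\section{Infinite canonical axiomatisation for $\dxd$}\label{rect}

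In this section, $\Cc$ may be the class of rectangles or the class of squares. We
define $\Sigma_\Cc$, prove (A), and show that every countable rooted frame for
$\Sigma_\Cc$ is a p-morphic image of a rectangle.

\subsection{Sahlqvist formulas}\label{axioms}

A \emph{tree} is a directed tree $T$, with root $t_0$, whose edges are labelled by
$\hh$ or $\vv$. We regard it as a bimodal frame, and take a separate variable $p_t$
for each node $t$. Given a map $g$ from $T$ to a frame $\G$, we write $\G[g]$ for
the model on $\G$ in which each $p_t$ is true at $g(t)$ only.

Let $T$ be finite. Working from the leaves to the root, put
\[
\tree_t=p_t\land\bigwedge_i\ \bigwedge_{tR_is}\Diamond_i\tree_s,
\qquad\qquad \tree_T=\tree_{t_0}.
\]
Then, for any model $\M$ on a frame $\G$,
\begin{equation}\label{tree}
\begin{split}
\M,z\models\tree_T\quad\text{iff}\quad&
\text{there is a homomorphism $g:T\to\G$ such that}\\
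&\text{$g(t_0)=z$ and $\M,g(t)\models p_t$ for all $t\in T$.}
\end{split}
\end{equation}
For a finite frame $\G$, a map $g:T\to\G$ and a point $z$ of $\G$, we define
positive formulas $\chi^n(z)=\chi^n_{\G,g}(z)$ by
\[
\chi^0(z)=\bigwedge_{g(t)=z}p_t,\qquad
\chi^{n+1}(z)=\chi^0(z)\land\bigwedge_i\Bigl(
\bigwedge_{zR_iz'}\Diamond_i\chi^n(z')\ \land\
\Box_i\bigvee_{zR_iz'}\chi^n(z')\Bigr).
\]
Empty conjunctions are $\top$, and empty disjunctions are $\bot$.

\begin{lemma}\label{l:chi}
We have $\G[g],z\models\chi^n(z)$. If $\phi$ is a positive formula in the variables
$p_t$, of modal depth at most $n$, and $\G[g],z\models\phi$, then
$\chi^n(z)\to\phi$ is valid in all frames.
\end{lemma}

\begin{proof}
The first statement is immediate by induction on $n$. For the second, use
induction on $\phi$. A variable true at $z$ is a conjunct of $\chi^n(z)$, and the
cases of $\top$, $\bot$, $\land$ and $\lor$ are trivial. If $\phi=\Diamond_i\psi$,
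then $\chi^{n-1}(z')$ implies $\psi$ for some $R_i$-successor $z'$ of $z$, and
$\Diamond_i\chi^{n-1}(z')$ is a conjunct of $\chi^n(z)$. If $\phi=\Box_i\psi$, then
$\chi^{n-1}(z')$ implies $\psi$ for every such $z'$, and we use the conjunct
beginning with $\Box_i$.
\end{proof}

Our axioms are the Sahlqvist formulas
\[
\ax(T,n):\qquad\tree_T\ \to\ \bigvee_{(\G,g)}\chi^n_{\G,g}\bigl(g(t_0)\bigr),
\]
where $\G$ ranges over the frames $\{1,\dots,k\}\otimes\{1,\dots,l\}$ in $\Cc$ with
$k,l\leq|T|+2$, and $g$ over the homomorphisms from $T$ to $\G$. So the only
difference between the two logics is that $k=l$ is required for squares.

Let $\Sigma_\Cc$ consist of the formulas \eqref{comm} and all $\ax(T,n)$, where
$n<\omega$ and $T$ is a tree on a finite initial segment of $\omega$. This set is
recursive, as $T$ can be read off from the antecedent, and $n$ is the modal depth
of the consequent. By renaming variables, a frame for $\Sigma_\Cc$ validates
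$\ax(T,n)$ for every finite tree $T$.

\begin{lemma}\label{l:sound}
Every frame in $\Cc$ validates $\Sigma_\Cc$.
\end{lemma}

\begin{proof}
Suppose $\M,z\models\tree_T$ for a model $\M$ on $U\otimes V\in\Cc$, and take $g$
as in \eqref{tree}. Call $u\in U$ \emph{used} if it is the first coordinate of some
$g(t)$. Choose $U'\subseteq U$ of size $\min(|U|,|T|+2)$ containing all used
elements. Relate $u\in U$ to $u'\in U'$ if they are equal or both unused. Either
$U'=U$, or both sets have at least two unused elements. In each case, this relation
is a bisimulation between $(U,\ne)$ and $(U',\ne)$.

Do the same for $V$, with second coordinates, and let $\G=U'\otimes V'$. Then
$\G\in\Cc$, and $(\G,g)$ is isomorphic to one of the pairs in $\ax(T,n)$. Applied
coordinatewise, the two relations give a bisimulation between $(U\otimes V)[g]$ and
$\G[g]$ that relates $z$ to itself. So $\chi^n_{\G,g}(z)$ is true at $z$ in
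$(U\otimes V)[g]$, by Lemma~\ref{l:chi}. Being positive, it is true at $z$ in $\M$
as well.
\end{proof}

\subsection{From the axioms to a partial p-morphism}\label{partial}

From now on, $\F$ is a countable rooted frame for $\Sigma_\Cc$. Let $T$ be its
unravelling, that is, the tree of all finite paths $w_0R_{i_1}w_1\dots R_{i_k}w_k$
from a fixed root $w_0$, with the labels $i_1,\dots,i_k$ recorded. It is countable,
and the map $\pi$ sending a path to its last point is a p-morphism from $T$ onto
$\F$. All formulas below are in the variables $p_t$, $t\in T$.

\begin{lemma}\label{l:transfer}
There are $\G=U\otimes V$ in $\Cc$ and a homomorphism $g:T\to\G$ such that
\begin{equation}\label{transfer}
\text{every positive formula satisfied in $\G[g]$ is satisfied in $\F[\pi]$.}
\end{equation}
\end{lemma}

\begin{proof}
Write $T$ as the union of finite subtrees $T_0\subseteq T_1\subseteq\cdots$ with
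root $t_0$. By \eqref{tree}, $\tree_{T_n}$ is true at $w_0$ in $\F[\pi]$. Hence so
is some disjunct of the consequent of $\ax(T_n,n)$. Let it be given by
$\G_n=U_n\otimes V_n$ and $g_n:T_n\to\G_n$, and extend $g_n$ arbitrarily to a map on
$T$.

Take the ultraproduct of the models $\G_n[g_n]$ over a non-principal ultrafilter on
$\omega$. It has the form $\G[g]$, where $\G=U\otimes V$, the sets $U$ and $V$ are
the ultraproducts of the $U_n$ and of the $V_n$, and $g(t)$ is the class of the
sequence $(g_n(t))_{n<\omega}$. In the case of squares we have $U_n=V_n$ for all
$n$, and so $U=V$. Thus $\G\in\Cc$. Each edge of $T$ lies in all but finitely many
$T_n$, and so $g$ is a homomorphism.

Suppose a positive formula $\phi$ is satisfied in $\G[g]$. Then
$\psi=\Dh^+\Dv^+\phi$ is true at $g(t_0)$. By \L o\'s's theorem,
$\G_n[g_n],g_n(t_0)\models\psi$ for infinitely many $n$. Choose such an $n$ that
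exceeds the modal depth of $\psi$, and for which $T_n$ contains the indices of all
variables of $\psi$. By Lemma~\ref{l:chi}, the disjunct chosen for this $n$ implies
$\psi$. So $\F[\pi],w_0\models\psi$, and $\phi$ is satisfied in $\F[\pi]$.
\end{proof}

Fix such $\G$ and $g$, and let $D=g(T)$, with the relations induced from $\G$.

\begin{lemma}\label{l:partial}
The rule $f(g(t))=\pi(t)$ defines a p-morphism $f$ from $D$ onto $\F$.
\end{lemma}

\begin{proof}
If $g(s)=g(t)$, then \eqref{transfer} applied to $p_s\land p_t$ gives
$\pi(s)=\pi(t)$. If $g(s)R_ig(t)$, then \eqref{transfer} applied to
$p_s\land\Diamond_ip_t$ gives $\pi(s)R_i\pi(t)$. So $f$ is a well-defined
homomorphism, and it is onto because $\pi$ is. If $\pi(t)R_iw$, then $t$ has an
$R_i$-successor $s$ with $\pi(s)=w$. We then have $g(t)R_ig(s)$ and $f(g(s))=w$,
which is the back condition.
\end{proof}

Let $U^\ast\subseteq U$ and $V^\ast\subseteq V$ be the two projections of $D$. They
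are countable. Put
\[
U_x=\{u\in U^\ast:\text{column $u$ of $f$ $\vv$-lists $x$}\},\qquad
V_y=\{v\in V^\ast:\text{row $v$ of $f$ $\hh$-lists $y$}\}.
\]
By Lemmas~\ref{l:matrix} and~\ref{l:partial}, these sets are non-empty, and they
partition $U^\ast$ and $V^\ast$, respectively.

For $a\in y$ and $v\in V_y$, there is $t\in T$ such that $\pi(t)=a$ and $g(t)$ lies
in row $v$. Choose one, and write $\rvar_{a,v}$ for $p_t$. Thus
\[
\text{$\rvar_{a,v}$ names $a$ in $\F[\pi]$, and names a point of $D$ in row $v$ in
$\G[g]$.}
\]
Similarly, for $a\in x$ and $u\in U_x$ we choose a variable $\cvar_{a,u}$ that
names $a$ in $\F[\pi]$, and a point of $D$ in column $u$ in $\G[g]$.

\subsection{Filling the holes}

\begin{lemma}\label{l:fill}
Every bi-cluster $C=x\cap y$ of $\F$ has a $U_x\times V_y$ block.
\end{lemma}

\begin{proof}
An entry of $f$ belongs to $C$ iff its position is in $U_x\times V_y$. So in the
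restriction of $f$ to $U_x\times V_y$, each row already $\hh$-lists $C$ and each
column $\vv$-lists $C$. If $C$ is infinite, it follows that $U_x$ and $V_y$ are
countably infinite, and Lemma~\ref{l:blocks}(i) provides a block.

Let $C$ be finite. If $U_x\times V_y\subseteq D$, then the restriction is a block.
Otherwise, take $(u,v)\in(U_x\times V_y)\setminus D$. The positive formula
\[
\bigwedge_{a\in C}\bigl(\Dh\rvar_{a,v}\land\Dv\cvar_{a,u}\bigr)
\]
is true at $(u,v)$ in $\G[g]$. By \eqref{transfer}, there is $w$ in $\F$ such that
$w\Rh a$ and $w\Rv a$ for all $a\in C$. Then $w\in C$, and taking $a=w$ shows that
$w$ is bi-reflexive. Further occurrences of such a point do not affect listing. So
we obtain a block by writing $w$ in all empty positions of $U_x\times V_y$.
\end{proof}

By Lemmas~\ref{l:glue} and~\ref{l:fill}, $\F$ is a p-morphic image of
$U^\ast\otimes V^\ast$. This gives (B) for rectangles, and
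Theorem~\ref{t:rect} is proved.


\section{Infinite canonical axiomatisation for $\dsqxd$}\label{square}

Now let $\Cc$ be the class of squares. It remains to prove (B). We keep the notation
of \S\ref{partial}, where now $|U|=|V|$. If $|U^\ast|\ne|V^\ast|$, then we have to
enlarge some of the sets $U_x$ and $V_y$. The following notion identifies those
that we leave unchanged.

A column $x$ of $\F$ is \emph{bounded} if there are a positive formula $\phi$ and a
finite set $A\subseteq U^\ast$ such that
\begin{itemize}
\item in $\F[\pi]$, the formula $\phi$ is false at all points of $x$;
\item in $\G[g]$, it is true at all points outside $A\times V$.
\end{itemize}
\emph{Bounded rows} are defined in the same way, using $U\times B$ for a finite
$B\subseteq V^\ast$.

\begin{lemma}\label{l:bounded}
A column $x$ is bounded if, for some row $y$, one of the following holds:
\begin{itemize}
\item[{\rm (i)}] $x\cap y$ is finite and has no $\Rh$-reflexive point;
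\item[{\rm (ii)}] $y$ is bounded and $x\cap y$ has an $\Rh$-irreflexive point.
\end{itemize}
The same is true with rows and columns exchanged, and $\Rv$ in place of $\Rh$.
\end{lemma}

\begin{proof}
(i): Take $v\in V_y$ and the formula $\Dv^+\bigwedge_{a\in x\cap y}\Dh\rvar_{a,v}$.
In $\G[g]$, it is true outside the columns of the finitely many points of $D$ named
by the $\rvar_{a,v}$. If it were true at a point of $x$ in $\F[\pi]$, then some
$w\in x$ would have $w\Rh a$ for all $a\in x\cap y$. This $w$ would be an
$\Rh$-reflexive point of $x\cap y$.

(ii): Let $\phi$ and $B$ witness that $y$ is bounded, and let $c\in x\cap y$ be
$\Rh$-irreflexive. For $v\in B\cap V_y$, put $q_v=\rvar_{c,v}$. For
$v\in B\cap V_{y'}$ with $y'\ne y$, put $q_v=\rvar_{a,v}$ for some $a\in y'$. In both
cases $\Dh q_v$ is false at $c$ in $\F[\pi]$. Hence so is
\[
\psi=\phi\lor\bigvee_{v\in B}\Dh q_v,
\]
and $\Bv^+\psi$ is false at all points of $x$. In $\G[g]$, the formula $\phi$ holds
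in all rows outside $B$, and $\Dh q_v$ holds throughout row $v$, except at the point
named by $q_v$. So $\psi$ can only fail at finitely many points, all in $D$, and
$\Bv^+\psi$ is true outside their columns.

The proofs for rows are symmetric, using the variables $\cvar_{a,u}$.
\end{proof}

\begin{lemma}\label{l:square}
$\F$ is a p-morphic image of a square.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:fill}, each $x\cap y$ has a $U_x\times V_y$ block. If
$|U^\ast|=|V^\ast|$, then we are done by Lemma~\ref{l:glue}. So, by symmetry, suppose
$|U^\ast|<|V^\ast|$. As $V^\ast$ is countable, $U^\ast$ is finite, and so $\F$ has
finitely many columns. As $|U|=|V|\geq|V^\ast|$, there is $u\in U\setminus U^\ast$.

Some column $x_0$ of $\F$ is unbounded. Otherwise, take a witnessing formula for each
column. Their conjunction is true throughout column $u$ in $\G[g]$ and false
everywhere in $\F[\pi]$, contrary to \eqref{transfer}. We now distinguish two cases.
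In both, sets are enlarged by fresh elements, so that they stay disjoint.

\smallskip\noindent
{\bf Case 1:} all rows of $\F$ are bounded. By Lemma~\ref{l:bounded}(ii), all points
of $x_0$ are $\Rh$-reflexive. Enlarge $U_{x_0}$ so that $\bigcup_xU_x$ has size
$|V^\ast|$. The blocks for the bi-clusters $x_0\cap y$ extend by
Lemma~\ref{l:blocks}(iii), and Lemma~\ref{l:glue} gives the required square.

\smallskip\noindent
{\bf Case 2:} some row of $\F$ is unbounded. Replace $U_x$ and $V_y$ by countably
infinite supersets, for all unbounded $x$ and all unbounded $y$. Then $\bigcup_xU_x$
and $\bigcup_yV_y$ are both countably infinite. By Lemma~\ref{l:glue}, it is enough to
check that each $x\cap y$ has a block on the new sets.
\begin{itemize}
\item If $x$ and $y$ are both bounded, we keep the old block.
\item If $x$ is unbounded and $y$ is bounded, then all points of $x\cap y$ are
$\Rh$-reflexive by Lemma~\ref{l:bounded}(ii). So the old block extends by
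Lemma~\ref{l:blocks}(iii). The case of bounded $x$ and unbounded $y$ is symmetric.
\item Suppose both are unbounded. If $x\cap y$ is finite, then it has an
$\Rh$-reflexive point and an $\Rv$-reflexive point, by Lemma~\ref{l:bounded}(i) and
its version for rows. It then has a bi-reflexive point by Lemma~\ref{l:blocks}(ii).
So, whether finite or infinite, $x\cap y$ has an $\omega\times\omega$ block by
Lemma~\ref{l:blocks}(i).\qedhere
\end{itemize}
\end{proof}

This gives (B) for squares, and Theorem~\ref{t:square} is proved.


\section{Discussion}

We have obtained Sahlqvist axiomatisations of $\dxd$ and $\dsqxd$ from one scheme,
whose antecedents contain only variables, conjunctions and diamonds. We end with three
remarks.
\begin{enumerate}
\item Lemmas~\ref{l:partial} and~\ref{l:fill} apply \eqref{transfer} only to formulas
of modal depth at most $1$, and the proof of Lemma~\ref{l:transfer} adds $2$ to the
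depth. So $\dxd$ is already axiomatised by \eqref{comm} and the formulas $\ax(T,3)$.
For squares, each application of Lemma~\ref{l:bounded}(ii) may increase the depth,
and our proof gives no such bound.

\item Our axioms are easy to describe but long. The analysis in \cite{hkkm} gives
additional information that the theorems do not require, namely a numerical
description of the possible sizes of the sets $U_x$ and $V_y$. It may help in
selecting a smaller family of trees that is still sufficient.

\item For $n\geq 3$, the frames for the $n$-dimensional product $\Diff^n$ do not form
an elementary class \cite{Kurucz10}, so this logic has no Sahlqvist axiomatisation.
The axiom scheme and Lemmas~\ref{l:sound}--\ref{l:partial} do not depend on the
dimension. What is special to two dimensions is the passage from a partial p-morphism
to a total one: every hole lies on a row and a column that already contain all the
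entries they need.
\end{enumerate}


\end{document}
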